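\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\inv}{^{-1}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Invariant vector fields and gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerman proved that the component of an invariant vector field along a slice
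is independent, up to isomorphism, of all the choices made in defining it. We
give a short proof based on two observations: any two slices to an orbit
differ locally by a translation and a gauge transformation, and gauge
transformations preserve isomorphism classes of vector fields. We also
recover his equivalence between vector fields on a slice and on a tube. For
noncompact groups its topological part needs a correction, which we supply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to study an invariant vector field near a group orbit is to
discard its motion along the orbits and keep a vector field on a slice
\cite{Krupa, FSSW, Field}. The outcome depends on a point of the orbit, on a
slice through that point, and on a projection onto the slice. Lerman \cite{L}
showed that it depends on none of them if vector fields are taken up to
isomorphism in the sense of Hepworth \cite{Hep}. His proof varies the three
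choices one at a time, and the later account of Klajbor-Goderich \cite{KG2}
follows the same plan. Our aim is to replace these comparisons by a single
short argument.

Throughout, a Lie group $G$, not necessarily compact, acts properly on a
manifold $M$. Maps between manifolds are smooth. We write $g\cdot v$ for the
action of $g\in G$ on $v\in TM$, and
$\xi_M(m)=\frac{d}{dt}\big|_0\exp(t\xi)\cdot m$ for $\xi$ in the Lie algebra
$\fg$. Let $\Gamma(TM)^G$ be the space of invariant vector fields and
$C^\infty(M,\fg)^G$ the space of $\Ad$-equivariant maps. They are connected
by the linear map
\begin{equation}\label{eq:complex}
\partial: C^\infty(M,\fg)^G\to\Gamma(TM)^G,\qquad
(\partial\psi)(m)=\psi(m)_M(m).
\end{equation}

\begin{definition}[\cite{Hep, L}]
We call $X,Y\in\Gamma(TM)^G$ {\sf isomorphic}, and write $X\simeq Y$, if
$X-Y$ lies in the image of $\partial$.
\end{definition}

Let $x\in M$ be a point and $H$ its stabilizer, which is compact. A
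{\sf slice} through $x$ is an $H$-invariant submanifold $S\ni x$ such that
$[g,y]\mapsto g\cdot y$ is a diffeomorphism from $G\times^HS$ onto an open
subset $G\cdot S$ of $M$, the {\sf tube}. An $H$-invariant splitting
$\fg=\fh\oplus\fm$ gives a decomposition
\begin{equation}\label{eq:decomp}
T_yM=T_yS\oplus\{\xi_M(y)\mid \xi\in\fm\},\qquad y\in S,
\end{equation}
as we check in Section~\ref{sec:slice}. For $X\in\Gamma(TM)^G$ we denote the
first component of $X|_S$ by $X^S\in\Gamma(TS)^H$.

\begin{remark}
This is the projection used in \cite{L}. A left invariant connection on
$G\to G\cdot x$ is determined by its horizontal space $\fm$ at the identity,
and the second summand in \eqref{eq:decomp} is the horizontal space of the
induced connection on $G\times^HS$.
\end{remark}

Here is the main theorem. To {\sf shrink} a slice is to replace it by an
$H$-invariant open neighborhood of $x$ in it, which is again a slice.

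\begin{theorem}[{\cite[Theorem~1.7]{L}}]\label{thm:main}
Let $x_1\in M$, $g\in G$ and $x_2=g\cdot x_1$. For $i=1,2$ let $H_i$ be the
stabilizer of $x_i$, let $S_i$ be a slice through $x_i$, and let
$\fg=\fh_i\oplus\fm_i$ be an $H_i$-invariant splitting. After shrinking the
slices there is a diffeomorphism $\varphi:S_1\to S_2$, with
$\varphi(x_1)=x_2$ and $\varphi(h\cdot y)=(ghg\inv)\cdot\varphi(y)$ for
$h\in H_1$, such that
\[
\varphi_*X^{S_1}\simeq X^{S_2}\quad\text{in }\Gamma(TS_2)^{H_2}
\qquad\text{for every }X\in\Gamma(TM)^G.
\]
If $X$ depends smoothly on parameters, so does the isomorphism.
\end{theorem}

The idea is to compare vector fields on the tube rather than on the slices.
There the change of slice becomes a {\sf gauge transformation}, a map
$m\mapsto F(m)\cdot m$ with $F$ equivariant. Such a map is automatically
invertible, and it takes every invariant vector field to an isomorphic one.

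The proof also identifies the correction term in Lerman's theorem on
linearizations.

\begin{corollary}[{cf.\ \cite[Theorem~1.10]{L}}]\label{cor:lin}
In the setting of Theorem~\ref{thm:main} suppose that $x_1$ is a relative
equilibrium of $X$, so that $X(x_i)=(\xi_i)_M(x_i)$ for unique
$\xi_i\in\fm_i$. Let $\rho$ be the representation of $H_2$ on $T_{x_2}S_2$,
and put
\[
A=T\varphi_{x_1}\circ DX^{S_1}(x_1)\circ(T\varphi_{x_1})\inv,\qquad
B=DX^{S_2}(x_2),\qquad \zeta=\Ad(g)\xi_1-\xi_2 .
\]
Then $\zeta\in\fh_2^{H_2}$ and $B=A+\delta\rho(\zeta)$. The complexification
of $T_{x_2}S_2$ is a direct sum of subspaces, invariant under $A$ and $B$, on
each of which $B-A$ is an imaginary scalar. So on each of these subspaces $A$
and $B$ have the same eigenvectors, and the corresponding eigenvalues have
equal real parts.
\end{corollary}

The other principal result of \cite{L} is motivated by genericity. Let
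$N=G\cdot S$ be a tube. Equivariant extension gives linear maps
\[
K_1:C^\infty(S,\fh)^H\to C^\infty(N,\fg)^G,\qquad
K_0:\Gamma(TS)^H\to\Gamma(TN)^G .
\]
We give the four spaces the {\sf invariant Whitney topology} of
Definition~\ref{def:top}. On $S$ it is always the Whitney $C^\infty$
topology, and on $N$ it is the Whitney $C^\infty$ topology when $G$ is
compact.

\begin{theorem}[{cf.\ \cite[Theorems~1.16 and~4.3]{L}}]\label{thm:equiv}
The maps $K_1,K_0$ form a chain homotopy equivalence between the 2-term
complexes \eqref{eq:complex} of the $H$-manifold $S$ and of the $G$-manifold
$N$, in which all chain maps and homotopies are continuous. In particular
$K_0$ induces a linear homeomorphism
\[
\Gamma(TS)^H/\partial C^\infty(S,\fh)^H\longrightarrow
\Gamma(TN)^G/\partial C^\infty(N,\fg)^G .
\]
\end{theorem}

\begin{remark}
We depart from the statements of \cite{L} in two places, and both changes are
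necessary. There Theorem~\ref{thm:equiv} is asserted for the Whitney topology
and all $G$. This fails for noncompact groups (Example~\ref{ex:top}). It is
also asserted that $T\varphi_{x_1}$ carries eigenvectors to eigenvectors.
This need not hold outside the subspaces of Corollary~\ref{cor:lin}
(Example~\ref{ex:eigen}). Neither point affects Theorem~\ref{thm:main}.
\end{remark}

Section~\ref{sec:gauge} contains the lemma on gauge transformations.
Theorem~\ref{thm:main} and Corollary~\ref{cor:lin} are proved in
Section~\ref{sec:slice}, and Theorem~\ref{thm:equiv} in
Section~\ref{sec:generic}. Section~\ref{sec:relation} compares the argument
with earlier ones and records what it owes to them. No result of \cite{L} is
assumed.

\section{Isomorphic vector fields and gauge transformations}\label{sec:gauge}

This section consists of one lemma, which holds for any $G$-manifold.

\begin{lemma}\label{lem:gauge}
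Suppose $F:M\to G$ satisfies $F(a\cdot m)=aF(m)a\inv$ for all $a\in G$ and
$m\in M$. Then $\Phi(m)=F(m)\cdot m$ is a $G$-equivariant diffeomorphism of
$M$, and $\Phi_*X\simeq X$ for every $X\in\Gamma(TM)^G$.
\end{lemma}

\begin{proof}
We have $\Phi(a\cdot m)=aF(m)\cdot m=a\cdot\Phi(m)$. Taking $a=F(m)^{\pm1}$
in the hypothesis gives $F(F(m)^{\pm1}\cdot m)=F(m)$. Hence
$m\mapsto F(m)\inv\cdot m$ is a two-sided inverse of $\Phi$.

Let $\mu_X(m)=TF(X(m))\,F(m)\inv\in\fg$ be the right translate of $TF(X(m))$
to the identity. The map $\mu_X$ is equivariant because $F$ and $X$ are. By
the product rule and the invariance of $X$,
\[
T\Phi(X(m))=F(m)\cdot X(m)+\mu_X(m)_M(\Phi(m))
=X(\Phi(m))+\mu_X(m)_M(\Phi(m)).
\]
That is, $\Phi_*X=X+\partial(\mu_X\circ\Phi\inv)$.
\end{proof}

\section{Change of slice for an invariant vector field}\label{sec:slice}

Let $S$ be a slice through $x$ with tube $N$, and let $\fg=\fh\oplus\fm$ be
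an $H$-invariant splitting. We use three elementary facts. The first two are
read off from $N\cong G\times^HS$.
\begin{itemize}
\item[(a)] The map $\pi:N\to G\cdot x$, $\pi(a\cdot y)=a\cdot x$ for $y\in S$,
is a $G$-equivariant submersion. It is the identity on $G\cdot x$, and
$\pi\inv(x)=S$.
\item[(b)] An $H$-equivariant map $f$ from $S$ to a $G$-manifold has a unique
$G$-equivariant extension to $N$, namely $a\cdot y\mapsto a\cdot f(y)$.
\item[(c)] There are an $H$-invariant open neighborhood $W$ of $x$ in
$G\cdot x$ and a map $\sigma:W\to G$ such that $\sigma(x)=e$,
$\sigma(z)\cdot x=z$ and $\sigma(h\cdot z)=h\sigma(z)h\inv$ for $z\in W$,
$h\in H$.
\end{itemize}
For (c), the map $\eta\mapsto\exp(\eta)\cdot x$ takes a small $H$-invariant
ball in $\fm$ diffeomorphically and equivariantly onto such a set $W$, and we
put $\sigma(\exp(\eta)\cdot x)=\exp\eta$.

Equivariance of $\pi$ gives $T\pi(\xi_M(y))=\xi_M(x)$ for $y\in S$ and
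$\xi\in\fg$. Since $T_yS=\ker T\pi_y$, it follows that
\begin{equation}\label{eq:tangent}
\xi_M(y)\in T_yS\quad\Longleftrightarrow\quad\xi\in\fh .
\end{equation}
It also follows that $T\pi_y$ maps $\{\xi_M(y)\mid\xi\in\fm\}$ isomorphically
onto $T_x(G\cdot x)\cong\fm$, which proves \eqref{eq:decomp}. Explicitly,
define the $H$-equivariant map $\omega:TN|_S\to\fm$ by
$\omega(v)_M(x)=T\pi(v)$. Then the first component of $v\in T_yM$ is
$v-\omega(v)_M(y)$. If $\Theta X\in C^\infty(N,\fg)^G$ denotes the extension
(b) of $\omega\circ X|_S$, we get
\begin{equation}\label{eq:XS}
X^S=(X-\partial\Theta X)|_S .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_i$ and $\Theta_i$ be the maps attached to $S_i$ and $\fm_i$, and let
$\sigma:W\to G$ be as in (c) for the point $x_1$. Shrink $S_1$ to
$S_1\cap\pi_2\inv(W)$, call its tube $N$, and shrink $S_2$ to $S_2\cap N$.
Both slices now have the tube $N$.

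Let $G$ act on itself by conjugation. The map
\[
f:S_1\to G,\qquad f(y)=\sigma(\pi_2(y))\inv
\]
is $H_1$-equivariant, so by (b) it extends to a $G$-equivariant map
$F:N\to G$. Let $\Phi:N\to N$ be the diffeomorphism of
Lemma~\ref{lem:gauge}. For $y\in S_1$ we have
$\pi_2(\Phi(y))=f(y)\cdot\pi_2(y)=x_1=\pi_1(y)$. By equivariance
$\pi_2\circ\Phi=\pi_1$ on all of $N$. Therefore $g\circ\Phi$ restricts to a
diffeomorphism
\[
\varphi:S_1=\pi_1\inv(x_1)\longrightarrow\pi_2\inv(x_2)=S_2 .
\]
It has the stated equivariance because $\Phi$ commutes with $G$, and
$\varphi(x_1)=x_2$ because $f(x_1)=e$.

Now put $X_i=X-\partial\Theta_iX$ on $N$, so that $X_i|_{S_i}=X^{S_i}$ by
\eqref{eq:XS}. Since $g$ fixes invariant vector fields,
Lemma~\ref{lem:gauge} gives
\begin{equation}\label{eq:chain}
(g\circ\Phi)_*X_1=\Phi_*X_1\simeq X_1\simeq X\simeq X_2 .
\end{equation}
So $X_2-(g\circ\Phi)_*X_1=\partial\nu$ with $\nu\in C^\infty(N,\fg)^G$. Along
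$S_2$ the left side equals $X^{S_2}-\varphi_*X^{S_1}$, which is tangent to
$S_2$. By \eqref{eq:tangent} the map $\nu|_{S_2}$ takes values in $\fh_2$,
and it is the required isomorphism. Following \eqref{eq:chain} we may take
\begin{equation}\label{eq:nu}
\nu=\Theta_1X-\Theta_2X-\mu_{X_1}\circ\Phi\inv ,
\end{equation}
which is smooth in any parameters on which $X$ depends smoothly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
Both $X_1$ and $X_2$ vanish on the orbit of $x_1$, and hence so does
$\mu_{X_1}$. Since $(\Theta_iX)(x_i)=\xi_i$, formula \eqref{eq:nu} gives
$\nu(x_2)=\zeta$. This vector lies in $\fh_2$, and it is fixed by $H_2$
because $\nu$ is equivariant. In a basis $e_j$ of $\fh_2$ we have
$X^{S_2}-\varphi_*X^{S_1}=\sum_j\nu^j\,(e_j)_{S_2}$. Each $(e_j)_{S_2}$
vanishes at $x_2$ and has linearization $\delta\rho(e_j)$ there. Hence
$B-A=\delta\rho(\zeta)$.

As $H_2$ is compact, $\delta\rho(\zeta)$ is diagonalizable over $\C$ with
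imaginary eigenvalues. The maps $A$ and $B$ are linearizations of
$H_2$-invariant vector fields, so they commute with $\delta\rho(\zeta)$ and
preserve its eigenspaces. These eigenspaces are the required subspaces.
\end{proof}

\begin{example}\label{ex:eigen}
Let $G=U(1)\times U(1)$ act on $M=U(1)\times\C$ by coordinatewise
multiplication, let $e_1,e_2$ be the standard basis of $\fg$, and let
$X=(e_1)_M$. Take $x_1=x_2=(1,0)$, $S_1=S_2=\{1\}\times\C$, $\fm_1=\R e_1$
and $\fm_2=\R(e_1+e_2)$. Then $X^{S_1}=0$ and $X^{S_2}(z)=-iz$. For any
$\varphi$, every nonzero vector is an eigenvector of $A=0$. This is not true
of the quarter turn $B$, either over $\R$ or after complexification.
\end{example}

\section{Genericity on the slice and on the tube}\label{sec:generic}

We now prove Theorem~\ref{thm:equiv}, beginning with the topologies. By a
{\sf norm} on a vector bundle we mean a continuous function on the total
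space that is a norm on each fiber. The Whitney $C^\infty$ topology
\cite[Chapter~II, \S3]{GG} on the sections of a vector bundle $E$ is the
translation invariant topology with basic neighborhoods of zero
\begin{equation}\label{eq:nbhd}
\{u \mid \|j^ku\|<1\text{ at every point}\},
\end{equation}
where $k\ge0$ and $\|\cdot\|$ is a norm on the jet bundle $J^kE$. If $L$ is a
vector bundle map covering the identity and $\|\cdot\|$ is a norm on its
target, then $\|L(\cdot)\|$ is dominated by a norm on its source: add any
norm to it. Applying this to the induced maps of jet bundles, we see that
smooth vector bundle maps act continuously on sections.

\begin{definition}\label{def:top}
Let $E$ be a $G$-equivariant vector bundle. The {\sf invariant Whitney
topology} on $\Gamma(E)^G$ is obtained by allowing only $G$-invariant norms
in \eqref{eq:nbhd}.
\end{definition}

For a compact group every norm is dominated by the invariant norm
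$v\mapsto\max_a\|a\cdot v\|$, so the two topologies on invariant sections
agree.

\begin{lemma}\label{lem:res}
Let $E$ be a $G$-equivariant vector bundle over the tube $N=G\cdot S$. The
restriction map $\Gamma(E)^G\to\Gamma(E|_S)^H$ is a homeomorphism for the
invariant Whitney topologies.
\end{lemma}

\begin{proof}
It is a bijection by (b). Since $J^kE\cong G\times^H(J^kE)|_S$, the
$G$-invariant norms on $J^kE$ correspond to the $H$-invariant norms on
$(J^kE)|_S$. For such a norm and an invariant section $u$, the function
$\|j^ku\|$ is constant on orbits. As $H$ is compact, the topology of
$\Gamma(E)^G$ is thus defined by the conditions ``$\|j^ku\|<1$ along $S$''
for arbitrary norms on $(J^kE)|_S$.

It remains to see that $(j^ku)|_S$ and $j^k(u|_S)$ are obtained from each
other by vector bundle maps over $S$. In one direction we restrict jets. For
the other put $s=\sigma\circ\pi$, with $\sigma$ as in (c). On the open
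neighborhood $\pi\inv(W)$ of $S$ we have
\[
u(m)=s(m)\cdot u\big(s(m)\inv\cdot m\big),
\]
and $m\mapsto s(m)\inv\cdot m$ is a retraction onto $S$. By the chain rule,
the $k$-jet of the right side at $y\in S$ is a linear function of
$j^k(u|_S)(y)$ that depends smoothly on $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The homotopy is the map $\Theta$ of Section~\ref{sec:slice}. Put
\[
P_0X=(X-\partial\Theta X)|_S=X^S,\qquad
P_1\psi=(\psi-\Theta\partial\psi)|_S .
\]
Since $\omega(\xi_M(y))$ is the $\fm$-component of $\xi$, the map $P_1\psi$
is the $\fh$-component of $\psi|_S$. The formulas show that
$P_0\partial=\partial P_1$, $P_0K_0=\id$ and $P_1K_1=\id$. The identities
\[
K_0\partial=\partial K_1,\qquad
K_0P_0=\id-\partial\Theta,\qquad K_1P_1=\id-\Theta\partial
\]
hold after restriction to $S$, and so they hold by (b).

Use Lemma~\ref{lem:res} to identify the spaces on $N$ with spaces of sections
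over $S$. Each of $\partial$, $K_i$, $P_i$ and $\Theta$ is then composition
with a vector bundle map over $S$, and is therefore continuous. Finally,
$K_0$ and $P_0$ descend to mutually inverse continuous maps of the quotients.
\end{proof}

\begin{example}\label{ex:top}
Let $G=\R$ act on $N=\R^2$ by translating the first coordinate $t$, and let
$S=\{0\}\times\R$. The group $H$ is trivial. The Euclidean length $|X|$ of an
invariant vector field does not depend on $t$, so $e^{t^2}|X|<1$ forces
$X=0$. Thus $\Gamma(TN)^G$ and all its quotients are discrete in the Whitney
topology. But $\Gamma(TS)$ is not discrete, since $Y/n\to0$ for every
compactly supported $Y$. So the bijection of Theorem~\ref{thm:equiv} is not a
homeomorphism for the ordinary Whitney topologies.
\end{example}

\section{Relation with the work of Lerman and Klajbor-Goderich}
\label{sec:relation}

The proof of Theorem~\ref{thm:main} in \cite[Section~3]{L} first constructs a
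map between two slices through one point. It does so by trivializing the tube
locally and applying the inverse function theorem to the projection of one
slice onto the other. It then computes the derivative of this map and makes
three comparisons. Two splittings are compared by writing one complement as a
graph over the other, two base points by transporting all the data, and two
slices by a calculation with the derivative. Klajbor-Goderich \cite{KG1, KG2}
restates these results in terms of functors and applies them to stability and
bifurcation. In \cite[Section~2]{KG2} the change of splitting and the change
of slice are again separate propositions.

We keep three ingredients of Lerman's proof. They are a map of the form
$y\mapsto f(y)\cdot y$ built from the section (c), its differentiation by the
product rule, and the use of \eqref{eq:tangent} at the end; see Lemmas~3.11,
3.13 and~3.21 of \cite{L}. The simplification comes from extending that map
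to the tube. Its inverse is then given by a formula, so the trivialization
and the transversality argument are not needed. The three comparisons become
the one line \eqref{eq:chain}. In particular the two splittings are never
compared with each other, since each $X_i$ is isomorphic to $X$ by its
definition.

The algebraic part of the proof of Theorem~\ref{thm:equiv} is Lerman's, with
the homotopy written out. The degeneracy of the Whitney topology for
noncompact groups is a known phenomenon. Illman and Kankaanrinta \cite{IK}
introduced a topology on equivariant maps that avoids it, and
Definition~\ref{def:top} is in the same spirit.

For a free action the maps $\Phi$ of Lemma~\ref{lem:gauge} are the usual gauge
transformations of the principal bundle $M\to M/G$, and the computation in
the lemma is the classical one. For general compact group actions,
equivariant diffeomorphisms that preserve every orbit were studied by Field
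\cite{Field82}.

The lemma also has a meaning for groupoids. The equation
$F(a\cdot m)\,a=aF(m)$ says that $F$ is a natural isomorphism from the
identity functor of the action groupoid $G\times M\toto M$ to the functor
induced by $\Phi$. The theory of vector fields on stacks \cite{Hep, BL, OW}
therefore leads one to expect that $\Phi$ acts trivially on isomorphism
classes. Lemma~\ref{lem:gauge} verifies this directly, without that theory.

\end{document}
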